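\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lra}{\longrightarrow}
\begin{document}

\title[Localized free resolutions]{On the splitting of localized free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free resolution of a pure contractive Hilbert module in $d$ variables can be localized at each point $\lambda$ of the unit ball. Greene identified the homology of the resulting complex with Koszul homology, so the complex is exact in all degrees $k>d$. We determine how fast a contracting homotopy must be allowed to grow if it is to depend holomorphically on $\lambda$. In degree $k>d$ the growth $(1-|\lambda|^2)^{-a}$ can be achieved for every
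\[
a>\max\{0,\tfrac{3d+1}{2}-k\},
\]
and this threshold is sharp. Thus, up to an arbitrarily small growth exponent, localized resolutions can be cut down to length $\lfloor 3d/2\rfloor$, and in general no further. We also obtain a pure module that has no free resolution of length less than $\lfloor 3d/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T_1,\dots,T_d)$ be commuting operators on a Hilbert space $\s H$ with $\sum T_jT_j^*\le1$. They make $\s H$ a \emph{contractive module} over $\C[z_1,\dots,z_d]$. The module is \emph{pure} if the iterates of $X\mapsto\sum T_jXT_j^*$ at $X=1$ tend strongly to zero. Let $H_d^2$ be the space on the unit ball $B_d$ with kernel $(1-\langle z,w\rangle)^{-1}$. The modules $H^2_d\otimes\s C$ are called \emph{free}. All Hilbert spaces are separable, and $d\ge2$ unless we say otherwise.

By a \emph{free resolution} of $\s H$ we mean an exact sequence of bounded module maps
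\[
\cdots\stackrel{\Phi_2}{\lra}H_d^2\otimes\s C_1\stackrel{\Phi_1}{\lra}H^2_d\otimes\s C_0\stackrel{\Phi_0}{\lra}\s H\lra0 .
\]
Every pure module has one whose maps are partial isometries \cite{A1,G}. For $k\ge1$ the map $\Phi_k$ is multiplication by a bounded holomorphic function. Evaluation at $\lambda\in B_d$ gives the \emph{localized complex}
\begin{equation}\label{loc}
\cdots\stackrel{\Phi_3(\lambda)}{\lra}\s C_2\stackrel{\Phi_2(\lambda)}{\lra}\s C_1\stackrel{\Phi_1(\lambda)}{\lra}\s C_0 .
\end{equation}

The main theorem of Greene \cite{G} identifies the homology of \eqref{loc} in positive degrees with the Koszul homology of $\varphi(T)$, where $\varphi$ is a M\"obius transform with $\varphi(\lambda)=0$. In particular \eqref{loc} is exact at $\s C_k$ for $k>d$. This is a pointwise form of Hilbert's syzygy theorem. On the global side, Arveson \cite{A2} obtained finite resolutions of finitely generated graded modules by weakening exactness to density of ranges. Douglas, Foias and Sarkar \cite{DFS} showed that finite resolutions by partial isometries are trivial. These results are surveyed in \cite{S}.

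Greene's theorem treats one point at a time. We ask whether the exactness beyond degree $d$ can be witnessed holomorphically in $\lambda$, and with what bounds. Say that a function $\Psi$ on $B_d$ has \emph{growth $a$} if $\|\Psi(\lambda)\|\le C(1-|\lambda|^2)^{-a}$, and put
\[
\alpha_k=\max\Big\{0,\ \frac{3d+1}{2}-k\Big\}.
\]

\begin{thm}\label{A}
Fix a free resolution of a pure contractive module. Let $k>d$ and $a>\alpha_k$. Then there are holomorphic functions $\Psi_j:B_d\to\s B(\s C_{j-1},\s C_j)$, $j\ge k$, each of growth $a$, such that
\[
\Psi_j(\lambda)\Phi_j(\lambda)+\Phi_{j+1}(\lambda)\Psi_{j+1}(\lambda)=1_{\s C_j},\qquad \lambda\in B_d,\ j\ge k .
\]
In particular $\Phi_k\Psi_k\Phi_k=\Phi_k$.
\end{thm}

\begin{thm}\label{B}
There is a pure contractive module such that every free resolution of it has the following property. If $d<k\le3d/2$ and $a<\alpha_k$, then no holomorphic $\Psi$ of growth $a$ satisfies $\Phi_k\Psi\Phi_k=\Phi_k$.
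\end{thm}

So $\alpha_k$ is the exact critical exponent in every degree $k>d$.

\begin{cor}\label{C}
Let $l=\lfloor3d/2\rfloor$.
\begin{enumerate}
\item For every $\varepsilon>0$, holomorphic idempotents of growth $\varepsilon$ split \eqref{loc} into a complex of length at most $l$ and a complex with a holomorphic contraction of growth $\varepsilon$. The number $l$ cannot be lowered.
\item Some pure contractive module has no free resolution of length less than $l$.
\end{enumerate}
\end{cor}

We do not settle the endpoint $a=\alpha_k$. In particular, we do not prove that the $\Psi_j$ can be taken bounded, or to be multipliers of $H^2_d$, when $j>3d/2$. For the length of the free resolution itself we therefore prove only the lower bound (2).

In Section~\ref{s2} we give a form of Greene's theorem that is uniform in $\lambda$. It turns the problem into a $\db$-problem with coefficients in the Koszul complex. In Section~\ref{s3} we reduce this problem to moving a cochain one step towards the boundary. Section~\ref{s4} contains the main estimate, and the theorems are proved in Section~\ref{s5}.

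The double complex in Section~\ref{s2} is Greene's. The correction of a smooth homotopy by successive $\db$-equations goes back to H\"ormander \cite{H}. Moving cocycles to infinity with exponential gain is familiar from $L^p$ cohomology \cite{P}. The randomly placed grids of Section~\ref{s4} are modelled on the deformation theorem of Federer and Fleming \cite{FF}, and they are glued by the classical method of acyclic carriers.

\section{The Koszul complex and the M\"obius transform}\label{s2}

We work in the Siegel domain. Put $n=d-1$ and
\[
U=\{p=(w,x)\in\C\times\C^n:\ h(p)>0\},\qquad h(p)=\operatorname{Im}w-|x|^2 .
\]
With $u=(w+i)/2i$, the map $\lambda(p)=(-ix/u,\,1-1/u)$ identifies $U$ with $B_d$, and $\rho:=1-|\lambda|^2=h/|u|^2$. We use the invariant metric $|dx|^2/h+|\partial h|^2/h^2$. The affine automorphism
\[
g_p(w',x')=\big(w+h(w'-i)+2i\sqrt h\,\langle x',x\rangle,\ x+\sqrt h\,x'\big),\qquad h=h(p),
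\]
takes $o=(i,0)$ to $p$, and $h(g_pp')=h(p)h(p')$.

Let $T$ be any commuting row contraction on $\s H$. Set $Z=1-T_d$ and
\[
L_0(p)=1-uZ,\quad L_j(p)=iT_j-x_jZ\ \ (1\le j\le n),\quad E_p=\bar u\,(1-\langle T,\lambda(p)\rangle).
\]
The tuple $L(p)$ is an invertible matrix times $T-\lambda(p)$. Its Koszul complex $\s K(T)$ has terms $\s H\otimes\bigwedge^b\C^d$ and differential $\kappa(p)=\sum_{j=0}^n L_j(p)\iota_j$, where $\iota_j$ is contraction. Note that $\kappa(p)$ is defined for all $p\in\C^d$. For $p\in U$ put $J_p(y_0,y)=(\sqrt h\,y_0,\ y+y_0\bar x)$ and
\[
\nu_b(p)=h^{-d-(b+1)/2}\,E_p^{\,d+b}\otimes{\textstyle\bigwedge^b}J_p,\qquad \|y\|_p=\|\nu_b(p)y\| .
\]
Let $T^p$ be the M\"obius transform of $T$ given by $g_p^{-1}$. Explicitly,
\[
iT^p_j=\sqrt h\,L_j(p)E_p^{-1}\quad(j\le n),\qquad T^p_d=1-hZE_p^{-1}.
\]

\begin{lem}\label{cov}
The tuple $T^p$ is a commuting row contraction. The constant maps $\nu_b(p)$ form an isometric isomorphism from the pull-back of $\s K(T)$ under $g_p$ onto $\s K(T^p)$.
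\end{lem}

\begin{proof}
Substitution gives
\[
1-\sum T_j^pT_j^{p*}=hE_p^{-1}\Big(1-\sum T_jT_j^*\Big)E_p^{*-1}.
\]
Marking with a prime the objects built from $T^p$, it also gives
\begin{gather*}
E'_{p'}=E_{g_pp'}E_p^{-1},\qquad J_{g_pp'}=J_{p'}J_p,\\
\kappa'(p')\,{\textstyle\bigwedge^b}J_p=\sqrt h\,E_p^{-1}\,{\textstyle\bigwedge^{b-1}}J_p\;\kappa(g_pp').
\end{gather*}
These identities are the assertion.
\end{proof}

\begin{mydef}
A \emph{tame complex} consists of Hilbert spaces $V_b$, $b\ge0$, holomorphic differentials $\dd(p):V_b\to V_{b-1}$, and norms $\|y\|_p=\|\nu_b(p)y\|$ with $\nu_b$ smooth and invertible. In each degree, $\nu\dd\nu^{-1}$ and the one-form $(d\nu)\nu^{-1}$ are required to be bounded on $U$. The complex is \emph{uniformly exact} if in each degree every cycle has a primitive whose norm is at most a fixed multiple of its own, independently of $p$.
\end{mydef}

The localized complex $\s C_\bullet$, with constant norms, is tame. So is $\s K(T)$, with constants depending only on $d$, since by Lemma~\ref{cov} it is enough to check this at $o$.

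Fix a Hilbert space $\s E$. A \emph{$k$-cochain} of a tame complex $V$ is a sum $X$, over $b+q=k$, of weak$^*$ measurable $(0,q)$-forms with values in $\s B(V_b,\s E)$. Its pointwise norm $|X|$ is computed from $\|\cdot\|_p$ and the invariant metric. Put
\[
D=\db+\dd',\qquad \dd'X=(-1)^qX\dd ,
\]
with $\db$ taken in the sense of distributions. Let $H^k_a(V)$ be the cohomology of the cochains for which $\rho^a(|X|+|DX|)$ is bounded. Multiplication by the holomorphic function $u^{-2a}$ shows that we may use the weight $h^a$ in place of $\rho^a$. The same definitions apply on
\[
U_q=U\cap\{x_1=\dots=x_{d-q}=0\},
\]
which is the Siegel domain of dimension $q$.

\begin{thm}\label{comp}
Fix a free resolution of a pure module. Then $\s C_\bullet$ is uniformly exact in degrees greater than $d$. There are isomorphisms $H^k_a(\s C_\bullet)\cong H^k_a(\s K(T))$, on $U$ and on each $U_q$, which commute with the maps induced by increasing $a$.
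\end{thm}

\begin{proof}
First, a uniformly exact tame complex has $H^k_a=0$. Indeed, put $\sigma=\dd^*(\dd\dd^*+\dd^*\dd)^{-1}$, with adjoints taken for $\|\cdot\|_p$. It is bounded, and so is $\db\sigma$, by Cauchy's estimates. If $sX=(-1)^qX\sigma$, then $Ds+sD$ is the identity plus a bounded operator that raises $q$. Hence it is invertible, and every cocycle is a coboundary.

Now let $\s T$ be the total complex of the double complex formed by the Koszul complexes $\s K(S\otimes1_{\s C_j})$, where $S$ is the $d$-shift. The $\Phi_j$ commute with $\nu_b(p)$. So in the direction of the $\Phi_j$ the double complex is a uniformly exact resolution of $\s K(T)$.

For the other direction we use two facts from \cite[Sections 2 and 3]{G}. Each M\"obius transform of $S$ is unitarily equivalent to $S$, and the Koszul complex of $S$ becomes exact when augmented by evaluation at $0$. Moreover
\[
H^2_d\otimes\s C_j\ni f\longmapsto u(p)^{-d-1}f(\lambda(p))\in\s C_j
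\]
is a coisometry for $\|\cdot\|_p$, because the multiplier $E_p$ takes the value $h/u$ at $\lambda(p)$. So in the Koszul direction the double complex is a uniformly exact resolution of $\s C_\bullet$.

The usual diagram chase involves finitely many steps in each degree. It shows that the bounded holomorphic chain maps $\s T\to\s K(T)$ and $\s T\to\s C_\bullet$ have uniformly exact mapping cones. These cones are tame, so the first paragraph gives the isomorphisms. The first assertion follows because $\s K(T)$ vanishes above degree $d$.
\end{proof}

\section{Moving cochains towards the boundary}\label{s3}

In this section $V$ is either $\s K(T)$, of length $l=d$, or a single Hilbert space with constant norm, of length $l=0$. In the second case the dimension $d=1$ is allowed. Fix $a\in\mathbb R$, a degree $k>l$, and a large constant $A$. For a cochain $X$ vanishing on $\{h<t\}$ put
\[
\|X\|_t=\operatorname{ess\,sup}\ h^a(h/t)^A|X| .
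\]
Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_t=\chi(h/t)$. Then $|\db\chi_t|\le C$, and $\db\chi_t$ is supported in the shell $\Sigma_t=\{t\le h\le2t\}$. Constants $C$ are independent of $T$ and $t$. Constants $K$ may depend on $t$.

For $Q\in\partial U$ the map $g_{Q+(i,0)}$ is a Heisenberg translation taking the origin to $Q$. To work \emph{in the frame at $Q$} means to apply Lemma~\ref{cov} to this translation. Fix large numbers $r$ and $R_0$, and let
\[
\s W=\{|h|<\tfrac12,\ |x|<R_0,\ |\re w|<R_0\}.
\]
A smooth cochain on the slab $\{|h|<1/2\}$ has \emph{size at most $s$} if, in the frame at every $Q$, its coefficients and their derivatives of order at most $r$ are bounded by $s$ on $\s W$. Note that the slab extends outside $U$.

\begin{lem}\label{pot}
Let $X$ be a $k$-cochain with $\|X\|_1,\|DX\|_1<\infty$. There are cochains $Y,Y_1$ on $\{h>-1\}$ with $X=DY+Y_1$ and the following bounds. The size of $Y$ is at most $C\|X\|_1$, and $\|\chi_tY\|_t\le K\|X\|_1$ for $0<t<1/4$. The same bounds hold for $Y_1$ with $DX$ in place of $X$.
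\end{lem}

\begin{proof}
Give $U'=\{h>-1\}$ its own invariant metric, and give $V_b$ the norm $\|\cdot\|_{p^+}$, where $p^+=p+(2i,0)$. These norms change by at most a factor $e^{C\operatorname{dist}}$, with $C$ independent of $A$. The differential is bounded for them, because $\kappa(p)=\kappa(p^+)+Z\iota_0$ and $\|ZE_{p^+}^{-1}\|\le2/h(p^+)\le2$. On $\{h\ge t\}$ the new norms and metric are comparable to the old ones, with constants depending on $t$.

Consider the Kodaira Laplacian $\square$ on $U'$ for the weight $(h+1)^{2(a+A)}$. The Bochner--Kodaira--Nakano formula gives $\square\ge cA$ on $(0,q)$-forms with $q\ge1$, once $A$ is large \cite{MM}. Put $\mathbf K=\db^*\square^{-1}$. The form of $\square$ stays coercive after conjugation by $e^\phi$ if $|d\phi|\le c'\sqrt A$. By elliptic regularity, the kernel of $\mathbf K$ is therefore locally integrable, smooth off the diagonal, and $O(e^{-c'\sqrt A\operatorname{dist}})$ at infinity, together with its derivatives. This is the standard Agmon argument; see for instance \cite{BDS}.

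For large $A$ this decay outweighs both the volume growth and the variation of the norms. Hence $\mathbf K$ is bounded for the norm $\sup(h+1)^{a+A}|X|$. Cutting off at infinity shows that $\db\mathbf K+\mathbf K\db=1$ for $q\ge1$ on the corresponding forms.

In total degree greater than $l$ every component has $q\ge1$. There
\[
\mathbf N=D\mathbf K+\mathbf KD=1+\dd'\mathbf K+\mathbf K\dd'
\]
commutes with $D$, and $\mathbf N-1$ is nilpotent because it lowers $q$. Take $Y=\mathbf K\mathbf N^{-1}X$ and $Y_1=\mathbf K\mathbf N^{-1}DX$. The bounds on the size follow from interior regularity, since $X$ and $DX$ vanish on $\{h<1\}$.
\end{proof}

\begin{lem}\label{neu}
Suppose there are $t<1$ and $K$, independent of $T$, such that every $k$-cochain with $\|X\|_1,\|DX\|_1<\infty$ can be written as $X=D\beta+X'$ with
\begin{equation}\label{push}
\|\beta\|_t\le K\|X\|_1,\qquad \|X'\|_t\le\tfrac12\|X\|_1+K\|DX\|_1 .
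\end{equation}
Then $H^k_a(V)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{cov}, applied to dilations, \eqref{push} also holds for the pair of norms $\|\cdot\|_s$, $\|\cdot\|_{st}$, for every $s>0$. Let $DX=0$ and $h^a|X|\le1$. Fix $s$, and put $X_s=(1-iw/s)^{-A}X$ and $t_j=st^j$. Then $X_s$ is closed, and $P_0=\chi_{t_0}X_s$ satisfies $\|P_0\|_{t_0}\le1$.

Given $P_j$, write $P_j=D\beta_j+P_j'$ by \eqref{push}, and set
\[
P_{j+1}=P_j'+(\chi_{t_{j+1}}-\chi_{t_j})X_s .
\]
By induction $\chi_{t_j}X_s=P_j+D\sum_{i<j}\beta_i$. Hence $DP_j=\db\chi_{t_j}\wedge X_s$ and $\|DP_j\|_{t_j}\le C$. It follows that $\|P_{j+1}\|_{t_{j+1}}\le\frac12\|P_j\|_{t_j}+K'$. So $\|P_j\|_{t_j}$ and $\|\beta_j\|_{t_{j+1}}$ are bounded independently of $j$ and $s$.

Thus $P_j\to0$ locally uniformly. The sum $\beta=\sum\beta_j$ is dominated by a geometric series, so $h^a|\beta|\le K''$ and $D\beta=X_s$. Take a weak$^*$ limit as $s\to\infty$.
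\end{proof}

\begin{cor}\label{flat}
Let $a>0$ and $q\ge1$. In any dimension, an operator valued $\db$-closed $(0,q)$-form with $\rho^a|X|$ bounded is $\db$ of a form with the same property.
\end{cor}

\begin{proof}
Take $l=0$. By Lemma~\ref{pot}, $X=D(\chi_tY)-\db\chi_t\wedge Y+\chi_tY_1$. The bound on the size gives $\|\db\chi_t\wedge Y\|_t\le Ct^a\|X\|_1$. So \eqref{push} holds for small $t$.
\end{proof}

\section{An estimate near the boundary}\label{s4}

For $V=\s K(T)$, a cochain of bounded size can be large on $\Sigma_t$. The following theorem replaces it by a cohomologous cochain that is much smaller.

\begin{thm}\label{key}
Let $0<\gamma<1$ and $0<\eta<1/2$. Let $r$ and $R_0$ be large and $t$ small. Let $Y$ be a $(k-1)$-cochain of $\s K(T)$ of size at most $1$. Then there are a holomorphic $G:U\to\s B(\s E)$ and a linear differential operator $\mathbf H$ of degree $-1$ on $\{0<h<1/2\}$ such that:
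\begin{enumerate}
\item $\|G\|\le2$ on $U$, and $\|1-G\|\le1/2$ on $\{h\ge1\}$;
\item $|\mathbf HY'|\le K$ on $\Sigma_t$ for every $Y'$ of size at most $1$;
\item $|GY+D\mathbf HY+\mathbf HDY|\le C\,t^{\,k-1-3d/2+\gamma/2-d\eta}$ on $\Sigma_t$.
\end{enumerate}
\end{thm}

The idea is that $Y$ can be large only at few points of the shell, since $T$ is a row contraction. We concentrate $Y$ on a grid of complex hyperplanes that avoids those points, and then average over the grids. The exceptional points depend on a vector of $\s E$, so the averaging weights have to be operators. The proof occupies the rest of the section.

\subsection*{The mass of $Y$}
Put
\[
\Delta(p,p')=\frac{w-\bar w'}{2i}-\langle x,x'\rangle,\qquad \re\Delta=\tfrac12\big(h(p)+h(p')+|x-x'|^2\big).
\]
This function is invariant under Heisenberg translations, and $|\Delta|^{1/2}$ is the Kor\'anyi distance on $\partial U$. Choose a maximal $1$-separated set of points $Q\in\partial U$ for that distance. Choose a partition of unity $\chi_Q$ on the slab such that, in the frame at $Q$, the support of $\chi_Q$ and its derivatives are uniformly bounded.

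Let $\mathfrak N$ be a maximal $1$-separated subset of $\Sigma_t$ for the invariant metric. Let $\mathfrak N_Q$ be the set of $c\in\mathfrak N$ with $|\Delta(c,Q)|\le R_1$. The constant $R_1$ is chosen so large that $\mathfrak N_Q$ contains every $c\in\mathfrak N$ within invariant distance $1$ of $\Sigma_t\cap\operatorname{supp}\chi_Q$.

In a fixed frame put $F_p=(hE_p^{-1})^d$. On $\s W\cap U$ we have $\|hE_p^{-1}\|\le C$ and $\|\bigwedge^bJ_p^{-1}\|\le Ch^{-1/2}$. So an operator $X:\s H\otimes\bigwedge^b\C^d\to\s E$ satisfies
\begin{equation}\label{loss}
\|X\nu_b(p)^{-1}\|\le Ch^{-b/2}\|XF_p\|,\qquad p\in\s W\cap U .
\end{equation}

\begin{claim}\label{bessel}
$\sum_{c\in\mathfrak N\cap\s W}F_cF_c^*\le C$.
\end{claim}

\begin{proof}
Expanding in powers and using $\sum T_jT_j^*\le1$, we get
\[
\int_{\partial B_d}(1-s\langle T,\zeta\rangle)^{-d}(1-s\langle T,\zeta\rangle)^{*-d}\,d\zeta
\le\sum_j\binom{j+d-1}{j}s^{2j}=(1-s^2)^{-d}.
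\]
Now $F_p=u^d\rho^d(1-\langle T,\lambda\rangle)^{-d}$, and $|u|$ is bounded above and below on $\s W\cap U$. So the integral of $F_pF_p^*$ against invariant volume, over the $1$-neighbourhood of $\Sigma_t\cap\s W$, is at most $C$. By Lemma~\ref{cov}, $F_c^{-1}F_p$ and its inverse are bounded when $p$ is within distance $1$ of $c$. The sum is therefore dominated by the integral.
\end{proof}

For $c\in\mathfrak N$ choose a nearest point $Q(c)$. In the frame at $Q(c)$ define
\[
\mathsf a_c=\sum_{Y^\sharp}\int_{\s W}Y^\sharp F_cF_c^*Y^{\sharp*}\ \in\s B(\s E).
\]
Here $Y^\sharp$ runs over the derivatives of order at most $r$ of the $\s B(\s H,\s E)$-valued coefficients of $Y$, and the measure is Lebesgue measure. Claim~\ref{bessel} gives
\begin{equation}\label{mass}
\sum_{c\in\mathfrak N_Q}\mathsf a_c\le C,\qquad \sum_{c\in\mathfrak N}(1+|\Delta(p,c)|)^{-d-1}\mathsf a_c\le C\quad(p\in U).
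\end{equation}
For the second bound we used that $O(s^d)$ points $Q$ satisfy $|\Delta(p,Q)|\le s$ when $s\ge1$. By Sobolev's inequality, if $Y^\sharp$ has order at most $r-d-1$ and $p$ is within distance $1$ of $c$, then
\begin{equation}\label{sob}
\|fY^\sharp(p)F_p\|^2\le C\|f\mathsf a_cf^*\|,\qquad f\in\s B(\s E).
\end{equation}

Define $G$ by
\[
G(p)^{-1}=1+\varepsilon_0\sum_{c\in\mathfrak N}\Delta(p,c)^{-\gamma}(1+\Delta(p,c))^{-d-1}\mathsf a_c .
\]
Since $\gamma<1$, there is $c_0<1/2$ such that the scalar coefficient has real part at least $C^{-1}|\Delta|^{-\gamma}$ when $|\Delta|\le c_0$. The remaining terms have a bounded sum by \eqref{mass}. So for a small constant $\varepsilon_0$,
\[
\re G^{-1}\ge\tfrac12+C^{-1}\sum_{|\Delta(p,c)|\le c_0}|\Delta(p,c)|^{-\gamma}\mathsf a_c .
\]
On $\{h\ge1\}$ we have $|\Delta|\ge1/2$, so only the remaining terms occur. Thus (1) holds. Since $G(\re G^{-1})G^*=\re G$, we also have
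\begin{equation}\label{Ggood}
G\Big(1+\sum_{c\in\mathfrak N_Q}|\Delta(\cdot,c)|^{-\gamma}\mathsf a_c\Big)G^*\le C\quad\text{on }U,\text{ for every }Q .
\end{equation}

\subsection*{Weights on the set of grids}
Let $R=\lceil t^{\eta-1/2}\rceil$ and $\delta=R\sqrt t$, so that $\delta$ is comparable to $t^\eta$. Put
\[
\Omega=\{\sqrt t\,(j+j'\sqrt{-1}):\ j,j'=0,\dots,R-1\}^n .
\]
The symbol $\E$ denotes averaging over $\Omega$ or over a power of $\Omega$. Fix $C_1$ such that the $x$-coordinates of $p\in\Sigma_t$ and $c$ differ by at most $(C_1-1)\sqrt t$ whenever $p$ is within distance $1$ of $c$. For $z\in\C$ let $\pi(z)=R^2$ if $z$ is within $C_1\sqrt t$ of the lattice $\delta\mathbb Z[\sqrt{-1}]$, and $\pi(z)=0$ otherwise.

For a finite sequence $\sigma$ in $\Omega$, possibly empty, and a finite set $\mathfrak M\subset\mathfrak N$, put
\begin{gather*}
\mu_\sigma(c)=\prod_{i=1}^n\Big(1+\varepsilon\sum_{\omega\in\sigma}\pi(x_i(c)-\omega_i)\Big),\\
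M(\sigma)=1+\sum_{c\in\mathfrak M}\mu_\sigma(c)\Delta(\cdot,c)^{-\gamma}\mathsf a_c,\qquad P(\sigma)=\re M(\sigma).
\end{gather*}
Here $\varepsilon$ is a small constant, fixed in the next claim. The order of the entries of $\sigma$ does not affect these quantities. The product form of $\mu_\sigma$ and the bound $\E_\omega\pi(z-\omega_i)\le C$ give
\begin{equation}\label{incr}
\begin{gathered}
\E_\omega\big(P(\sigma\omega)-P(\sigma)\big)\le C\varepsilon P(\sigma),\\
0\le P(\tau\omega)-P(\tau)\le P(\sigma\omega)-P(\sigma)\quad\text{for }\tau\subset\sigma .
\end{gathered}
\end{equation}

For $m\ge-1$ let $\s S_m(\mathfrak M)$ be the space of families $f(\sigma)$, $\sigma\in\Omega^{m+1}$, of holomorphic $\s B(\s E)$-valued functions on $U$ for which
\[
\|f\|=\sup_{\sigma,\,p}\|f(\sigma)P(\sigma)^{1/2}\|<\infty .
\]
Define $(\bd f)(\tau)=\sum_{j=0}^m(-1)^j\E_\omega f(\tau_{j,\omega})$, where $\tau_{j,\omega}$ is $\tau$ with $\omega$ inserted in position $j$. Then $\bd^2=0$. Every element of $\s S_{-1}$ counts as a cycle.

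\begin{claim}\label{cone}
If $\varepsilon$ is small and $-1\le m<n$, then every cycle $f\in\s S_m(\mathfrak M)$ equals $\bd f'$ with $\|f'\|\le C\|f\|$.
\end{claim}

\begin{proof}
Write $O(1)$ for an operator of norm at most $C$. The numbers $\Delta^{-\gamma}$ lie in a fixed sector of half-angle less than $\pi/2$. Hence $M=P^{1/2}O(1)P^{1/2}$ and $\|P^{1/2}M^{-1}P^{1/2}\|\le1$. An increment $M(\sigma\omega)-M(\sigma)$ factors in the same way through its real part.

Suppose $\|f\|\le1$. Put
\[
W(\omega|\sigma)=M(\sigma)M(\sigma\omega)^{-1},\qquad f_1(\omega,\sigma)=f(\sigma)W(\omega|\sigma).
\]
Then $\|f_1\|\le C$. For $\sigma=(\omega_0,\tau)$, the equation $\bd f=0$ gives
\begin{multline}\label{err}
(\bd f_1-f)(\sigma)=\E_\omega f(\sigma)\big(W(\omega|\sigma)-1\big)\\
-\sum_j(-1)^j\E_\omega f(\tau_{j,\omega})\big(W(\omega_0|\tau\omega)-W(\omega_0|\tau)\big).
\end{multline}
If $m=-1$, only the first term is present.

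Write $M_0,P_0$ for $M(\sigma),P(\sigma)$ and $M_1,P_1$ for $M(\sigma\omega),P(\sigma\omega)$. Put $\Xi=(P_1-P_0)^{1/2}M_0^{-1}P_0^{1/2}$. By \eqref{incr}, $\E_\omega\Xi^*\Xi\le C\varepsilon$. The resolvent identity gives
\[
(M_1^{-1}-M_0^{-1})P_0^{1/2}=P_1^{-1/2}O(1)\Xi,\qquad (P_1-P_0)^{1/2}M_1^{-1}P_0^{1/2}=O(1)\Xi .
\]
Furthermore $W(\omega|\sigma)-1=M_0(M_1^{-1}-M_0^{-1})$, and
\[
W(\omega_0|\tau\omega)-W(\omega_0|\tau)=\big(M(\tau\omega)-M(\tau)\big)M_1^{-1}+M(\tau)(M_1^{-1}-M_0^{-1}).
\]
Use these identities and the second line of \eqref{incr}. They show that each expression being averaged in \eqref{err}, multiplied on the right by $P_0^{1/2}$, has the form $O(1)\Xi$. By the Cauchy--Schwarz inequality, $\|\bd f_1-f\|\le C\sqrt\varepsilon\le1/2$. Since $f-\bd f_1$ is again a cycle, we may iterate and sum.
\end{proof}

Consider sequences $\mathbf Q=(Q_0,\dots,Q_m)$, $0\le m\le n$, for which the supports of the $\chi_{Q_j}$ have a common point. Put $\mathfrak N_{\mathbf Q}=\bigcap_j\mathfrak N_{Q_j}$, and let $\partial_j$ delete the $j$th entry of a sequence. Start with $f_\emptyset=G$, which by \eqref{Ggood} is bounded in every $\s S_{-1}(\mathfrak N_Q)$. Shrinking $\mathfrak M$ decreases the norms. So Claim~\ref{cone} gives, by induction on $m$,
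\begin{equation}\label{carrier}
f_{\mathbf Q}\in\s S_m(\mathfrak N_{\mathbf Q}),\qquad\|f_{\mathbf Q}\|\le C,\qquad \bd f_{\mathbf Q}=\sum_j(-1)^jf_{\partial_j\mathbf Q}.
\end{equation}

\subsection*{Concentration on a grid}
Put $\xi_j=\partial/\partial\bar x_j-2ix_j\,\partial/\partial\bar w$ and $\theta=-2i\,\db h$. The fields $\xi_j$ and $\partial/\partial\bar w$ commute, and they are invariant under Heisenberg translations. We have
\[
\db=\sum_j d\bar x_j\wedge\xi_j+\theta\wedge\partial/\partial\bar w,\qquad |d\bar x_j|\le C\sqrt h,\qquad|\theta|\le Ch .
\]

Choose a smooth function $g$ on $\C$, periodic for $\delta\mathbb Z[\sqrt{-1}]$, with mean $1$ and $0\le g\le CR^2$, and supported within $\sqrt t$ of the lattice. Let $B_0,B_1,\dots$ be the periodic functions of mean zero with
\[
\partial B_0/\partial\bar z=1-g,\qquad\partial B_j/\partial\bar z=B_{j-1}.
\]
The periodic Cauchy kernel has $L^1$ norm at most $C\delta$ on a period cell. Therefore, uniformly in $z$,
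\begin{equation}\label{avg}
\E_\omega\,g(z-\omega_i)\le C,\qquad\E_\omega|B_j(z-\omega_i)|\le C_j\delta^{j+1}.
\end{equation}

Fix an integer $N\ge1/\eta$, and require $r\ge nN+d+1$. Let $\bar\iota_i$ be contraction with $\xi_i$. Put
\[
\mathsf h_{i,\omega}=\sum_{j<N}(-1)^jB_j(x_i-\omega_i)\,\xi_i^j\,\bar\iota_i,\qquad\Pi_{i,\omega}=1-[D,\mathsf h_{i,\omega}],
\]
where commutators are graded. Since $\kappa$ is holomorphic, only the term $d\bar x_i\wedge\xi_i$ of $D$ contributes to the commutator. A telescoping sum, as in the Euler--Maclaurin formula, shows that $\Pi_{i,\omega}$ acts on coefficients as
\begin{equation}\label{EM}
\begin{array}{ll}
g(x_i-\omega_i)+(-1)^NB_{N-1}(x_i-\omega_i)\,\xi_i^N&\text{on terms containing }d\bar x_i,\\[3pt]
1-\sum_{j<N}(-1)^jB_j(x_i-\omega_i)\,\xi_i^{j+1}&\text{on the other terms.}
\end{array}
\end{equation}

Adjoin to $\Omega$ a symbol $*$, with $\mathsf h_{i,*}=0$. For nonempty sequences $\sigma$ in $\Omega\cup\{*\}$ define
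\[
\Theta^i_{(\omega)}=\Pi_{i,\omega},\qquad\Theta^i_{(\omega,\omega')}=\mathsf h_{i,\omega}-\mathsf h_{i,\omega'},
\]
and $\Theta^i_\sigma=0$ if $\sigma$ is longer. Let $\Theta=\Theta^1\cdots\Theta^n$ be the Alexander--Whitney product, given by
\[
(\Theta'\Theta'')_{(\omega_0,\dots,\omega_m)}=\sum_j\Theta'_{(\omega_0,\dots,\omega_j)}\Theta''_{(\omega_j,\dots,\omega_m)} .
\]
Each $\Theta^i$, and hence $\Theta$, satisfies $[D,\Theta_\sigma]=\sum_j(-1)^j\Theta_{\partial_j\sigma}$. Here the right side is read as $0$ when $\sigma$ has one entry. Also $\Theta_\sigma=0$ if $\sigma$ has more than $n+1$ entries.

Put $\Gamma_\sigma=\Theta_{(*,\sigma)}$, so that $\Gamma_\emptyset=1$. For $f\in\s S_m$ write $\Theta(f)=\E_\sigma f(\sigma)\Theta_\sigma$ and $\Gamma(f)=\E_\sigma f(\sigma)\Gamma_\sigma$. The $f(\sigma)$ are holomorphic and act on $\s E$, so they commute with $D$. Hence
\[
[D,\Gamma(f)]=\Theta(f)-\Gamma(\bd f)\qquad(m\ge0).
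\]

Let $\chi_{\mathbf Q}$ be exterior multiplication by $\chi_{Q_0}\db\chi_{Q_1}\wedge\dots\wedge\db\chi_{Q_m}$. Summing over sequences $\mathbf Q$ with $m+1$ entries, put
\[
\mathbf H_m=\sum\Gamma(f_{\mathbf Q})\chi_{\mathbf Q},\quad\mathbf T_m=\sum\Theta(f_{\mathbf Q})\chi_{\mathbf Q},\quad\mathbf B_m=\sum\Gamma(f_{\mathbf Q})\,\db\chi_{\mathbf Q},
\]
and put $\mathbf B_{-1}=G$. Note that $\mathbf B_n=0$. From \eqref{carrier}, $\sum\chi_Q=1$ and $\sum\db\chi_Q=0$ we obtain
\[
[D,\mathbf H_m]=\mathbf T_m-\mathbf B_{m-1}+(-1)^{m+1}\mathbf B_m .
\]
With $s_m=(-1)^{m(m+1)/2}$, the operator $\mathbf H=\sum_{m=0}^ns_m\mathbf H_m$ therefore satisfies
\[
G+[D,\mathbf H]=\sum_{m=0}^ns_m\mathbf T_m .
\]
Assertion (2) is clear, because $\mathbf H$ has order at most $r$ and its coefficients are bounded in terms of $t$.

\subsection*{Proof of (3)}
Fix $p\in\Sigma_t$ and $c\in\mathfrak N$ within distance $1$ of $p$. Work in the frame at $Q(c)$. Consider a component of $\mathbf T_mY(p)$ of Koszul degree $b$ whose differentials are $d\bar x_i$, $i\in I$, and possibly $\theta$. Its coefficient is a combination, with boundedly many bounded scalar coefficients, of terms
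\begin{equation}\label{term}
\E_\sigma\ \phi_1\cdots\phi_n\ f_{\mathbf Q}(\sigma)(p)\,Y^\sharp(p).
\end{equation}
Here $c\in\mathfrak N_{\mathbf Q}$ and $Y^\sharp$ has order at most $nN$. Each $\phi_i$ is $1$, $g(x_i-\omega_i)$ or $B_j(x_i-\omega_i)$, where $\omega$ is the entry of $\sigma$ in a position that depends on $i$.

For $i\in I$, the $i$th factor of $\Theta_\sigma$ must be some $\Pi_{i,\omega}$, since $\mathsf h_{i,\omega}$ removes $d\bar x_i$. By \eqref{EM}, $\phi_i$ is then $g$ or $B_{N-1}$. Let $I_1\subset I$ be the set of $i$ for which it is $g$.

If the product of the $\phi_i$ does not vanish, then $\mu_\sigma(c)\ge(\varepsilon R^2)^{|I_1|}$. Also $\re\Delta(p,c)^{-\gamma}\ge C^{-1}t^{-\gamma}$. So $P(\sigma)(p)\ge C^{-1}t^{-\gamma}R^{2|I_1|}\mathsf a_c$. By \eqref{sob} and \eqref{carrier},
\[
\|f_{\mathbf Q}(\sigma)Y^\sharp F_p\|\le Ct^{\gamma/2}R^{-|I_1|}.
\]
The $\phi_i$ depend on independent coordinates of $\sigma$. Hence \eqref{avg} gives
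\[
\E_\sigma|\phi_1\cdots\phi_n|\le C\delta^{N|I\setminus I_1|}\le CR^{-|I\setminus I_1|}.
\]
So the term \eqref{term}, multiplied on the right by $F_p$, has norm at most $Ct^{\gamma/2}R^{-|I|}$.

Each $d\bar x_i$ thus contributes a factor $\sqrt t/R\le t^{1-\eta}$, and $\theta$ contributes a factor $t$. There are $k-1-b\le d$ differentials in all. By \eqref{loss} the component has norm at most
\[
Ct^{\,\gamma/2-b/2+(k-1-b)-d\eta}.
\]
Since $b\le d$, this proves (3) and completes the proof of Theorem~\ref{key}. \qed

\section{The splitting of localized free resolutions}\label{s5}

\begin{thm}\label{van}
If $k>d$ and $a>(3d+1)/2-k$, then $H^k_a(\s K(T))=0$ for every commuting row contraction $T$.
\end{thm}

\begin{proof}
Choose $\gamma$ near $1$ and $\eta$ near $0$ so that
\[
e:=a+k-1-\tfrac{3d}{2}+\tfrac\gamma2-d\eta>0 .
\]
We verify \eqref{push}. Given $X$, take $Y$ and $Y_1$ from Lemma~\ref{pot}. Apply Theorem~\ref{key} to $Y/(C\|X\|_1)$, and put $\widetilde Y=GY+[D,\mathbf H]Y$. On the slab $DY=-Y_1$, and $\chi_tX=X$. Therefore $GX=D\beta+X'$, where
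\begin{gather*}
\beta=\chi_tGY-\db\chi_t\wedge\mathbf HY,\\
X'=-\db\chi_t\wedge\widetilde Y-\db\chi_t\wedge\mathbf HY_1+\chi_tGY_1 .
\end{gather*}
These satisfy $\|\beta\|_t\le K\|X\|_1$ and $\|X'\|_t\le Ct^e\|X\|_1+K\|DX\|_1$.

The remainder $(1-G)X$ and its coboundary $(1-G)DX$ have at most half the norms $\|X\|_1$ and $\|DX\|_1$. Repeat the construction on the remainder and sum the resulting geometric series. This gives \eqref{push} as soon as $2Ct^e\le1/2$. Now apply Lemma~\ref{neu}.
\end{proof}

We shall use the following reduction three times. Suppose a cochain of $\s C_\bullet$ has growth $a>0$ and its component of highest form degree $q\ge1$ is $\db$-closed. By Corollary~\ref{flat}, that component can be removed by subtracting the coboundary of a cochain of growth $a$. Consequently, if $DX$ has form degree $0$, then $X$ is cohomologous to a cochain of form degree $0$, and that cochain is holomorphic.

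\begin{proof}[Proof of Theorem~\ref{A}]
We first construct $\Psi_j$ for large $j$. By Theorem~\ref{comp}, $\sigma=\Phi^*(\Phi\Phi^*+\Phi^*\Phi)^{-1}$ is, in high degrees, a smooth contraction of $\s C_\bullet$. In each degree $\sigma$ and $\db\sigma$ are bounded.

Consider forms with values in the graded endomorphisms of $\s C_\bullet$, and identify two of them if they agree in all high degrees. They form a graded algebra with differential $\db+[\Phi,\cdot]$. The differential of $\sigma$ is $1+\db\sigma$, which is closed and invertible. So the bounded form $\sigma(1+\db\sigma)^{-1}$ has differential $1$. Remove its components of positive form degree by the reduction above. This leaves a holomorphic $\Psi$ of growth $a$ with $\Phi\Psi+\Psi\Phi=1$ on $\s C_j$ for all large $j$.

We now descend. Let $j\ge k$, and suppose $\Psi_{j+1}$ has been found, with $\Phi_{j+1}\Psi_{j+1}\Phi_{j+1}=\Phi_{j+1}$. Then $X=1-\Phi_{j+1}\Psi_{j+1}$ is a holomorphic $j$-cocycle of $\s C_\bullet$ of growth $a$, with $\s E=\s C_j$. Since $a>\alpha_k\ge\alpha_j$, Theorems~\ref{comp} and~\ref{van} give a primitive of growth $a$. By the reduction we may take this primitive to be a holomorphic function $\Psi_j$. Then $\Psi_j\Phi_j=X$, which is the required identity. Multiplying on the left by $\Phi_j$ gives $\Phi_j\Psi_j\Phi_j=\Phi_j$, so the induction continues.
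\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $1\le q\le d/2$ and $s\in\{1-1/j:j\ge2\}$. Let $\s H_{q,s}$ be the Hardy space of the ball $B_q$ in the last $q$ variables. On it put $T_j=sM_{z_j}^*$ for $j>d-q$, and $T_j=0$ otherwise. Then $\sum T_jT_j^*=s^2$, so $\s H=\bigoplus_{q,s}\s H_{q,s}$ is pure.

Fix a free resolution of $\s H$ and a degree $k=d+q$, so that $\alpha_k=(d+1)/2-q$. Suppose that $\Phi_k\Psi\Phi_k=\Phi_k$, where $\Psi$ is holomorphic of growth $a$ and $0\le a<\alpha_k$. Choose $a'>0$ with $a+a'<\alpha_k$. From now on we work on $U_q\cong B_q$.

\begin{claim}\label{zero}
The map $H^k_{a'}(\s K(T))\to H^k_{a+a'}(\s K(T))$ is zero.
\end{claim}

By Theorem~\ref{comp} it is enough to prove this for $\s C_\bullet$. By the reduction, a class is represented by a holomorphic $X$ of growth $a'$ with $X\Phi_{k+1}=0$. The operator $1-\Psi\Phi_k$ maps into $\ker\Phi_k(\lambda)$, which is the range of $\Phi_{k+1}(\lambda)$. Hence $X=(X\Psi)\Phi_k$, and $X\Psi$ has growth $a+a'$. This proves the claim.

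Let $\varphi$ be a smooth compactly supported $(0,q)$-form on $B_q$ with $\int\varphi\wedge d\lambda=1$, where $d\lambda$ is the holomorphic volume form of $B_q$. Let $\Lambda:\s H\otimes\bigwedge^d\C^d=\s H\to\ell^2$ list the constant terms of the components in the spaces $\s H_{q,s}$. Then $X=u^{-d}\varphi\otimes\Lambda$ has top degree in both gradings, so it is a $k$-cocycle. By Claim~\ref{zero}, $X=D\beta$ with $\rho^{a+a'}|\beta|\le C$.

For $|\lambda|<s$ put
\[
y_s(\lambda)=u^d\Big(1-s^{-1}\sum_{j>d-q}z_j\lambda_j\Big)^{-q}\in\s H_{q,s},
\]
regarded as an element of Koszul degree $d$. It is holomorphic in $\lambda$, and $T_jy_s=\lambda_jy_s$ for all $j$. Hence $\kappa y_s=0$. On this vector $E_p$ acts as $h/u$, and $\det J_p=\sqrt h$. Therefore
\[
\|y_s\|_p=\rho^{d/2}(1-|\lambda|^2/s^2)^{-q/2}.
\]
Apply the component of $\beta$ of Koszul degree $d$ to $y_s$, and take the coordinate of $\ell^2$ indexed by $s$. We obtain a scalar $(0,q-1)$-form $v_s$ on $\{|\lambda|<s\}$ with
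\[
\db v_s=\varphi,\qquad|v_s|\le C\rho^{\,d/2-a-a'}(1-|\lambda|^2/s^2)^{-q/2},
\]
where $C$ does not depend on $s$.

Let $t$ be small, and take $s$ so close to $1$ that $1-|\lambda|^2/s^2\ge\rho/2$ on $\{\rho\ge t\}$. In the invariant metric, $|d\lambda|\le C\rho^{(q+1)/2}$, and the shell $\{t\le\rho\le2t\}$ has volume at most $Ct^{-q}$. Stokes' theorem gives
\[
1=\Big|\int\db\chi(\rho/t)\wedge v_s\wedge d\lambda\Big|
\le Ct^{(d-q)/2-a-a'}\,t^{(q+1)/2}\,t^{-q}=Ct^{\,\alpha_k-a-a'} .
\]
This is false for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We have $\alpha_{l+1}=0$, so Theorem~\ref{A} applies with $k=l+1$ and $a=\varepsilon$. The function $\Phi_{l+1}\Psi_{l+1}$ is a holomorphic idempotent on $\s C_l$. Its range, together with the $\s C_j$ for $j>l$, forms a subcomplex contracted by $\Psi$. Its kernel, together with the $\s C_j$ for $j<l$, forms a complementary subcomplex.

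Now take the module of Theorem~\ref{B}, and note that $\alpha_l\ge1/2$. A splitting as in (1) with $l-1$ in place of $l$ would give a holomorphic $\Psi$ of growth $2\varepsilon$ with $\Phi_l\Psi\Phi_l=\Phi_l$. This is impossible for $\varepsilon<1/4$. A free resolution of length less than $l$ would have $\Phi_l=0$, and then $\Psi=0$ would satisfy the same equation.
\end{proof}

\end{document}
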